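\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\tr}{Tr}

\title{\bf Power laws and spikes at the delta peaks\\
in the spectral density of large random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral density of large random labeled trees has a delta peak at
each eigenvalue of a finite tree. Golinelli conjectured in 2003 that its
continuous component vanishes at every peak. We disprove this conjecture.
At every non-zero peak $\lambda$, we show that the weight of the continuous
component within distance $\eps$ of $\lambda$ lies between two powers of
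$\eps$, and we give an explicit exponent for the lower bound. This exponent
is smaller than $1$ at all peaks with $|\lambda|>e+1/e=3.086\dots$, and it
takes arbitrarily small values in every interval. At such peaks the mean
density diverges on both sides: the conjectured hole is an infinite spike.
Zero is the only peak with a hole deeper than any power. The main tool is an
arithmetic construction of trees with an eigenvalue exponentially close to
a prescribed peak.
\end{abstract}

\section{Introduction}

On a sparse disordered graph, eigenvectors with finite support produce
delta peaks in the spectral density [Kirkpatrick and Eggarter, 1972]. The
uniform random labeled tree is a simple connected model of this phenomenon.
Golinelli [2003] showed that, in the large tree limit, it has a peak at
every eigenvalue of every finite tree, and he estimated the total weight of
the peaks as $0.19173$. His histograms of the remaining component $\rho_c$
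display a hole around each of the tallest peaks. He conjectured that every
peak has such a hole, and that $\rho_c$ is given by a density function which
is continuous and equal to zero at each peak.

The peaks themselves are now well understood. The convergence of the
spectral density was proved in [Bhamidi, Evans and Sen, 2012]. The
eigenvalues of finite trees are exactly the totally real algebraic integers
[Salez, 2015], and the height of a peak has a geometric expression [Salez,
2020].

Less is known about the neighborhood of a peak. The general estimate at an
algebraic energy $\lambda$ bounds the weight of $(\lambda,\lambda+\eps)$ by
$O(1/\ln(1/\eps))$ [Veseli\'c, 2005; Ab\'ert, Thom and Vir\'ag, 2013]; see
[Bordenave, 2026] for logarithmic bounds of a geometric origin. The
criterion of [Bordenave, Sen and Vir\'ag, 2017] for a continuous component
concerns trees with at least two ends, whereas the local limit of our model
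has only one. The closest result is due to Coste and Salez [2021]. They
prove that the Erd\H{o}s--R\'enyi graph has a hole at $\lambda=0$ if its
mean degree is less than $e$, and none if it is greater than $e$. Their
method is specific to zero. We know of no earlier result that decides the
question at any non-zero peak of the random tree.

In this work we obtain upper and lower power laws at all non-zero peaks, and
we deduce that the conjecture fails at a dense set of them. Our starting
point is an idea of Halperin [1967] for disordered chains, made rigorous in
[Simon and Taylor, 1985] and used in [Carmona, Klein and Martinelli, 1987].
A defect inside a long periodic stretch pins an eigenvalue with exponential
accuracy, and this accuracy can outweigh the rarity of the pattern. Two
difficulties arise here. First, Halperin's argument gives a singularity at
whatever level the defect happens to have, while we must reach a prescribed
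peak. We do so with four periodic arms whose errors cancel at first order,
using the Hasse--Minkowski theorem. Secondly, the peaks are dense, so we must
show that the pinned eigenvalues do not merely feed other peaks.

Notation is fixed in Sect.~\ref{sec:def}, and the results are stated in
Sect.~\ref{sec:res}. The lower bound is proved in Sect.~\ref{sec:low} and
the upper bound in Sect.~\ref{sec:up}. Three auxiliary lemmas are placed in
appendices: Appendix~\ref{app:four} on quadratic forms,
Appendix~\ref{app:walk} on a random continued fraction, and
Appendix~\ref{app:sep} on the separation of eigenvalues.

\section{Definitions and generalities}
\label{sec:def}

\subsection{Rooted trees}

Rooted trees are finite and considered up to isomorphism. A rooted tree $T$
has $|T|$ nodes, root $r(T)$ and adjacency matrix $A_T$. Its {\em symmetry
factor} $S(T)$ is the number of automorphisms that fix the root. Its {\em
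weight} and its {\em cost} are
\[
 p(T)=\frac{e^{-|T|}}{S(T)},\qquad \ell(T)=-\ln p(T)=|T|+\ln S(T).
\]
The weights form a probability law, that of the Galton--Watson tree with
Poisson(1) offspring. Under this law, the numbers of subtrees of the various
shapes $B$ attached to the root are independent Poisson variables with means
$p(B)$. The trees on $m$ nodes have total weight
$m^{m-1}e^{-m}/m!=O(m^{-3/2})$.

Let $e_v$ be the unit vector at a node $v$. The Green function at the root
$r$ is
\begin{equation}
 g_T(x)=\langle e_r,(x-A_T)^{-1}e_r\rangle=\sum_i\frac{w_i}{x-x_i},
 \qquad w_i>0,\quad \sum_i w_i=1 .
 \label{eq:g}
\end{equation}
We call the $x_i$ the {\em poles} of $T$. They are the eigenvalues that have
an eigenvector not vanishing at the root. We put $h_T=1/g_T$. If
$T_1,\dots,T_k$ are the subtrees attached to the root, then
\[
 h_T(x)=x-\sum_{i=1}^k g_{T_i}(x).
\]
These rational functions take their values in $\R\cup\{\infty\}$. Since the
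residues are positive, $h_T(x)=\infty$ exactly when $x$ is a pole of some
$T_i$. In that case we say that $T$ {\em blocks} $x$.

We write $\bullet$ for the tree on one node. The tree $B*T$ is obtained by
joining $r(T)$ to $r(B)$ by an edge, and it is rooted at $r(B)$. Then
\begin{equation}
 h_{B*T}=h_B-g_T,\qquad p(B*T)=\frac{p(B)\,p(T)}{m},
 \label{eq:graft}
\end{equation}
where $m$ is the number of copies of $T$ attached to the root of $B*T$. We
have $m\le|B|$, and $m=1$ if $|T|\ge|B|$.

In a rooted tree, the {\em fringe subtree} $T_v$ consists of the node $v$
and its descendants.

\begin{lemma}\label{lem:edge}
Let $\psi$ be an eigenvector of a rooted tree with eigenvalue $x$, and let
$v$ be a node with parent $v'$. If $x$ is a pole of $T_v$, then
$\psi(v')=0$. Otherwise $\psi(v)=g_{T_v}(x)\psi(v')$.
\end{lemma}

Indeed, the restriction of $\psi$ to $T_v$ satisfies
$(x-A_{T_v})\psi=\psi(v')e_v$. In the first case, take the scalar product
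with an eigenvector of $T_v$ for $x$ that does not vanish at $v$. In the
second case, $e_v=(x-A_{T_v})\xi$ for a vector $\xi$ with
$\xi(v)=g_{T_v}(x)$; take the scalar product with $\xi$.

\subsection{The large tree limit}

Consider a uniform labeled tree on $n$ nodes, rooted at a uniform node. Let
$\rho_n$ be its average spectral density, which is a probability measure.
We recall the standard description by fringe subtrees [Aldous, 1991] in the
form that we need.

Let $X_R$ be the number of nodes $v$ with $T_v\simeq R$, and let $m=|R|<n/2$.
Distinct fringe copies of $R$ are disjoint. There are $n^{n-1}$ rooted
labeled trees on $n$ nodes, so that, with $(n)_m=n!/(n-m)!$,
\begin{equation}
 \mathbb{E}X_R=\frac{(n)_m\,(n-m)^{n-m}}{S(R)\,n^{n-1}},\qquad
 \mathbb{E}X_R(X_R-1)=\frac{(n)_{2m}\,(n-2m)^{n-2m+1}}{S(R)^2\,n^{n-1}} .
 \label{eq:count}
\end{equation}
For $m=o(\sqrt n)$ these are equivalent to $np(R)$ and $n^2p(R)^2$. Since
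the weights sum to $1$, the fringe subtree at a uniform node converges in
total variation to the law $p$.

More generally, let $v_0$ be a uniform node, let $v_1,v_2,\dots$ be its
successive ancestors, and write $T_{v_i}=B_i*T_{v_{i-1}}$. For fixed $j$,
\begin{equation}
 (T_{v_0},B_1,\dots,B_j)\ \text{ converges to $j+1$ independent trees
 of law } p .
 \label{eq:iid}
\end{equation}
To see this, fix $R,B_1,\dots,B_j$ and apply Eq.~(\ref{eq:graft}) $j$ times.
The tree $B_j*(\cdots*(B_1*R))$ has weight $p(R)\prod_i(p(B_i)/m_i)$, and it
contains exactly $\prod_i m_i$ nodes $v_0$ at depth $j$ with the given data.

Let $N_x(T)$ be the number of eigenvalues of $T$ greater than $x$. By
interlacing, $F_x(T)=N_x(T)-\sum_iN_x(T_i)$ is $0$ or $1$, and
$N_x(T)=\sum_vF_x(T_v)$. Hence $\rho_n((x,\infty))$ converges uniformly in
$x$. There is thus a symmetric probability measure $\rho$ such that
$\rho_n(I)\to\rho(I)$ for every interval $I$, including single points.

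Let $\cL$ be the set of eigenvalues of finite trees. It is countable and
dense [Golinelli, 2003], and we call its elements {\em peaks}. Each peak is
a pole of some rooted tree. The measure $\rho$ has no atom outside $\cL$, so
its {\em continuous component} is
\[
 \rho_c(I)=\rho(I\setminus\cL).
\]
We do not assume that $\rho_c$ has a density, or even that it is non-zero.

\section{Spectral density near the delta peaks}
\label{sec:res}

\subsection{Power laws}

For a peak $\lambda$, let $I_\eps$ denote either of the open intervals
$(\lambda,\lambda+\eps)$ and $(\lambda-\eps,\lambda)$. We say that $\lambda$
has a {\em hole} if $\rho_c(I_\eps)/\eps\to0$ on both sides as $\eps\to0$,
and a {\em spike} if $\rho_c(I_\eps)/\eps\to\infty$ on both sides.
Golinelli's conjecture implies that every peak has a hole.

For $x\ne0$ we define
\begin{equation}
 \Gamma(x)=\sup\left\{\frac{\arccosh(|h_B(x)|/2)}{\ell(B)}\ :\
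 B \text{ a rooted tree with } 2<|h_B(x)|<\infty\right\}.
 \label{eq:Gamma}
\end{equation}
The numerator is the decay rate of a solution at energy $x$ along a line of
copies of $B$. The denominator is the cost of one copy. The star with $m$
leaves, rooted at its center, has $h(x)=x-m/x$, so $\Gamma(x)>0$.

\begin{theorem}\label{thm:main}
Let $\lambda\neq0$ be a peak. There is $b>0$ such that, for every
$a>1/\Gamma(\lambda)$ and all sufficiently small $\eps$,
\[
 \eps^{a}\ \le\ \rho_c(I_\eps)\ \le\ \rho(I_\eps)\ \le\ \eps^{b}.
\]
\end{theorem}

The peak at zero behaves differently. The proof of the upper bound gives
there
\begin{equation}
 \rho(I_\eps)\le\exp(-c\,\eps^{-1/3})
 \label{eq:zero}
\end{equation}
for some $c>0$ and all small $\eps$. So zero has a hole, as in the
Erd\H{o}s--R\'enyi graph of small mean degree, and it is the only peak at
which the weight vanishes faster than every power of $\eps$.

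\subsection{Holes and spikes}

A peak has a spike as soon as $\Gamma(\lambda)>1$. By
Eq.~(\ref{eq:Gamma}), it is enough to exhibit one tree $B$ with
\begin{equation}
 2\cosh\ell(B)<|h_B(\lambda)|<\infty .
 \label{eq:crit}
\end{equation}
Table~\ref{tab} gives three examples. In particular the eigenvalue
$\sqrt{10}$ of the star with ten leaves has a spike. So has the eigenvalue
$2\cos(12\pi/25)=0.125\dots$ of the path on 24 nodes.

\begin{table}[h]\centering
\begin{tabular}{l|c|c|l}
 $B$ & $\ell(B)$ & $h_B(x)$ & peaks that satisfy Eq.~(\ref{eq:crit})\\ \hline
 one node & 1 & $x$ & $|\lambda|>e+1/e$\\
 path on 2 nodes & 2 & $x-1/x$ & $0<|\lambda|\le0.13$\\
 path on 3 nodes & 3 & $x-x/(x^2-1)$ & $0<\big||\lambda|-1\big|\le0.02$
\end{tabular}
\caption{\em Ranges in which every peak has a spike. The paths are rooted at
an end. The thresholds are $2\cosh1=3.086\dots$, $2\cosh2=7.524\dots$ and
$2\cosh3=20.135\dots$}
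\label{tab}
\end{table}

\begin{theorem}\label{thm:spikes}
\begin{enumerate}
\item[(i)] Every peak with $|\lambda|>e+1/e$ has a spike. More precisely, if
$|\lambda|>2$, the lower bound of Theorem~\ref{thm:main} holds for every
$a>1/\arccosh(|\lambda|/2)$.
\item[(ii)] Let $\lambda_0$ be a peak and let $a>0$. Every peak
$\lambda\ne\lambda_0$ sufficiently close to $\lambda_0$ satisfies
$\rho_c(I_\eps)\ge\eps^a$ for all small $\eps$. In particular, all the peaks
in some dense open subset of $\R$ have a spike.
\item[(iii)] On no open interval is the distribution function of $\rho_c$
H\"older continuous, and on no open interval has $\rho_c$ a density in $L^q$
with $q>1$.
\end{enumerate}
\end{theorem}

These statements follow from Theorem~\ref{thm:main}. For (i), take
$B=\bullet$. For (ii), take a tree $U$ with pole $\lambda_0$ and let
$B=\bullet*U$. Then $h_B(x)=x-g_U(x)$ is finite in a punctured neighborhood
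of $\lambda_0$ and tends to infinity at $\lambda_0$. Hence
$\Gamma(x)\to\infty$ as $x\to\lambda_0$. Since $\cL$ is dense, (ii) implies
the first part of (iii). The second part follows, because a density in $L^q$
has a H\"older continuous integral.

Thus a density for $\rho_c$ would be essentially unbounded on every
interval. It could not be continuous at any peak, not even at zero.

\subsection{Finite trees}

The holes were attributed in [Golinelli, 2003] to level repulsion. At a peak
with $\Gamma(\lambda)>1$, the next theorem shows that other eigenvalues come
much closer to the peak than the mean spacing $1/n$.

\begin{theorem}\label{thm:finite}
Let $\lambda\neq0$ be a peak and let $0<\gamma<\Gamma(\lambda)$. With
probability tending to $1$, the random tree on $n$ nodes has an eigenvalue
in each of the intervals $(\lambda-n^{-\gamma},\lambda)$ and
$(\lambda,\lambda+n^{-\gamma})$.
\end{theorem}

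\section{Existence of spikes}
\label{sec:low}

In this section $\lambda\ne0$ is a fixed peak. We first build trees of low
cost with a pole very close to $\lambda$. We then convert each of them into
weight for $\rho_c$.

\subsection{Resonant trees}

\begin{proposition}\label{prop:trees}
Let $0<\gamma<\Gamma(\lambda)$. For all small $\eps$ and each choice of
side, there is a rooted tree $T$ with a pole in $I_\eps$ and with
$\ell(T)\le\gamma^{-1}\ln(1/\eps)$.
\end{proposition}

The proof takes place in the totally real number field $K=\Q(\lambda^2)$.
The function $h_B$ is odd and has rational coefficients, so
$h_B(\lambda)\in\lambda K\cup\{\infty\}$. We use the converse, which is the
result proved in [Salez, 2015, Sect.~2] for the function $1-h_B(x)/x$:
\begin{equation}
 \text{for every $k\in K$, there is a rooted tree $B$ with }
 h_B(\lambda)=\lambda k .
 \label{eq:salez}
\end{equation}

\paragraph{Chains.}
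Define the {\em value} of a rooted tree as $y(T)=g_T(\lambda)/\lambda$, a
point of the projective line $K\cup\{\infty\}$. If $h_B(\lambda)=\lambda k$,
then Eq.~(\ref{eq:graft}) gives
\begin{equation}
 y(B*T)=\frac1{\lambda^2\,(k-y(T))}.
 \label{eq:mob}
\end{equation}
A {\em chain} $W=(B_1,\dots,B_j)$ is a sequence of trees that do not block
$\lambda$. It sends $T$ to $B_j*(\cdots*(B_1*T))$, and so it acts on values
by a M\"obius map. Put $\ell(W)=\sum_i\ell(B_i)$. If all the $B_i$ have at
most $s$ nodes, then $W$ increases the cost of a tree by at most
$\ell(W)+s\ln s$. Indeed, the factor $m$ of Eq.~(\ref{eq:graft}) is at most
$s$, and it equals $1$ after the first $s$ steps.

Every matrix of $SL_2(K)$ is realized, as a M\"obius map, by some chain. For
$k=0$, Eq.~(\ref{eq:mob}) is the involution $y\mapsto-1/(\lambda^2y)$.
Composing the general map (\ref{eq:mob}) with it gives all translations
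$y\mapsto y-k$. Conjugating these by the involution gives all maps
$y\mapsto y/(1+k'y)$ with $k'\in K$. The corresponding elementary matrices
generate $SL_2(K)$. In particular, every point of $K\cup\{\infty\}$ is the
value of some tree.

\paragraph{A chain that is hyperbolic in all embeddings.}
Choose $\gamma'$ with $\gamma<\gamma'<\Gamma(\lambda)$. Choose $B$ and
$\theta>1$ with $|h_B(\lambda)|=\theta+1/\theta$ and
$\ln\theta>\gamma'\ell(B)$. The chain $(B,B)$ acts by a matrix
$M_0\in SL_2(K)$ with eigenvalues $\theta^{\pm2}$. The Galois conjugates of
$M_0$ need not be hyperbolic, and we correct this at a negligible cost.

Let $\sigma$ run over the embeddings of $K$ in $\R$. Along a subsequence of
integers $j$, each matrix $\sigma(M_0)^j/\|\sigma(M_0)^j\|$ converges to a
matrix $X_\sigma\ne0$. Choose rational column vectors $\xi,\zeta$ with
$\zeta^{t}X_\sigma\xi\ne0$ for all $\sigma$, and choose $C_1\in SL_2(\Q)$
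with $\zeta^{t}C_1^{-1}\xi=0$. For every integer $\omega$, the matrix
$C=C_1+\omega\,\xi\zeta^{t}$ has determinant $1$. We fix $\omega$ so large
that $|\tr(CX_\sigma)|\ge3$ for all $\sigma$. For large $j$ in the
subsequence, the matrix $M=CM_0^j$ then satisfies
\[
 |\sigma(\tr M)|>2\,\|\sigma(M_0)^j\|\ge2\qquad\text{for all }\sigma .
\]
Taking the identity for $\sigma$, we see that the spectral radius $\Theta$
of $M$ exceeds $\theta^{2j}$. Moreover $M$ is realized by a chain $W$ with
$\ell(W)=2j\,\ell(B)+O(1)$. We fix $j$ so large that
\begin{equation}
 \ln\Theta>\gamma'\,\ell(W).
 \label{eq:rate}
\end{equation}
Replacing $M$ by $-M$ if necessary, we assume $\tr M>2$. The number
$\Delta=(\tr M)^2/4-1$ is positive in every embedding of $K$. The set
\[
 \cN=\{\alpha^2-\Delta\beta^2:\alpha,\beta\in K\}\setminus\{0\}
\]
is a multiplicative group. It contains the non-zero squares and the negative
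number $-\Delta$.

\paragraph{Periodic arms.}
Write $M=\frac12\tr M+H$. The matrix $H$ has trace zero, and $H^2=\Delta$.
For $L\ge1$, the power $M^L$ is a scalar multiple of $u_L+H$, where
\begin{equation}
 u_L=\sqrt\Delta\;\frac{\Theta^L+\Theta^{-L}}{\Theta^L-\Theta^{-L}}\in K,
 \qquad u_L^2-\Delta\sim4\Delta\,\Theta^{-2L}.
 \label{eq:uL}
\end{equation}
Since $H$ is not scalar, there is $z_0\in K^2$ with
$d=\det(z_0,Hz_0)\ne0$. We claim that for every $a\in-d\,\cN$ and every
$t\in K$ there are trees, indexed by $L$, with
\begin{equation}
 \text{value }\ \frac{a}{u_L-t}\qquad\text{and cost at most }\
 L\,\ell(W)+O(1).
 \label{eq:arm}
\end{equation}
Write $a=-d(\alpha^2-\Delta\beta^2)$ and put $z=(\alpha+\beta H)z_0$. The
matrix $Z$ with columns $z$ and $Hz$ has determinant $-a$. Start from a tree
whose value has homogeneous coordinates $z$, and apply the chain $W$
repeatedly, $L$ times. The resulting value has coordinates
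$u_Lz+Hz=Z\,(u_L,1)^t$. Finally apply a chain that realizes
\[
 \begin{pmatrix}0&a\\1&-t\end{pmatrix}Z^{-1}\ \in SL_2(K).
\]
The starting tree and this last chain do not depend on $L$. This proves
Eq.~(\ref{eq:arm}).

\paragraph{Cancellation between four arms.}
Lemma~\ref{lem:four} in Appendix~\ref{app:four} gives distinct
$t_1,\dots,t_4\in K$, with $t_i^2\ne\Delta$, such that the four products
$D_i=\prod_{j\ne i}(t_i-t_j)$ lie in a single coset of $\cN$. Take
$k\in-dD_1\cN$. Its sign can be chosen freely, because $-\Delta\in\cN$. The
numbers $a_i=k\,(t_i^2-\Delta)^2/D_i$ belong to $-d\,\cN$, and we have the
partial fraction decomposition
\[
 k+\sum_{i=1}^4\frac{a_i}{u-t_i}
 =\frac{k\,(u^2-\Delta)^2}{\prod_{i=1}^4(u-t_i)} .
\]
By Eq.~(\ref{eq:salez}) there is a tree $B_0$ with
$h_{B_0}(\lambda)=-\lambda k$. Attach to its root the four arms
(\ref{eq:arm}) with parameters $(a_i,t_i)$, and call the result $T$. For
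large $L$, Eqs.~(\ref{eq:graft}) and (\ref{eq:uL}) give
\[
 \ell(T)\le4L\,\ell(W)+O(1),\qquad
 \eta:=h_T(\lambda)
 =-\frac{\lambda k\,(u_L^2-\Delta)^2}{\prod_i(u_L-t_i)}
 \sim\eta_0\,\Theta^{-4L},
\]
where $\eta_0\ne0$ has whichever sign we wish.

By Eq.~(\ref{eq:g}), $\sum_iw_i\,\eta/(\lambda-x_i)=1$. Hence some pole
$x_i$ of $T$ satisfies $\eta/(\lambda-x_i)\ge1$. This pole is different from
$\lambda$, lies within distance $|\eta|$ of it, and is on the side opposite
to the sign of $\eta$. We can achieve $|\eta|<\eps$ with
$4L\ln\Theta=\ln(1/\eps)+O(1)$. Then Eq.~(\ref{eq:rate}) gives
$\ell(T)\le\ln(1/\eps)/\gamma'+O(1)$, which proves
Proposition~\ref{prop:trees}. \qed

\subsection{From a resonant tree to the continuous component}

\begin{proposition}\label{prop:mass}
There are constants $c,\eps_0>0$, depending only on $\lambda$, with the
following property. Let $T$ be a rooted tree with a pole
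$\lambda'=\lambda+\delta$, where $0<|\delta|<\eps_0$. Let $I$ be the open
interval with endpoints $\lambda$ and $\lambda+2\delta$. Then
$\rho_c(I)\ge c\,p(T)$.
\end{proposition}

Fix a rooted tree $U$ with pole $\lambda$. We require that
$2\eps_0<|\lambda|$ and that $U$ has no other pole within distance $\eps_0$
of $\lambda$. One more condition on $\eps_0$ will appear below. Let $R$
consist of a root with $U$ and $T$ attached to it, so that
$p(R)\ge p(U)p(T)/(2e)$.

\paragraph{A test vector.}
Let $\varphi$ be the projection of $e_{r(U)}$ on the $\lambda$-eigenspace of
$U$, rescaled to equal $1$ at $r(U)$. Define $\varphi'$ in the same way from
$T$ and $\lambda'$. Suppose that $R$ is the fringe subtree at a node $v_0$
of a tree with adjacency matrix $A$, and extend both vectors by zero. They
have disjoint supports, and
\begin{equation}
 (A-\lambda)\varphi=e_{v_0},\qquad (A-\lambda')\varphi'=e_{v_0}.
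 \label{eq:phi}
\end{equation}
Put $f=\varphi-\varphi'$ and $Y=(A-\lambda)/\delta$. Then $Yf=-\varphi'$,
and so $\langle f,Y(2-Y)f\rangle=\|\varphi'\|^2$. The function $y(2-y)$ is
at most $1$, and it is positive only on $(0,2)$. Also $\|\varphi'\|\ge1$.
Writing $P_I$ for the spectral projection of $A$ on $I$, we obtain
\begin{equation}
 \|P_If\|^2\ \ge\ \|\varphi'\|^2\ \ge\ c_0\|f\|^2,
 \qquad c_0=\frac1{1+\|\varphi\|^2}.
 \label{eq:test}
\end{equation}
It remains to show that, with a good probability, this weight is not carried
by peaks.

\paragraph{Eigenvectors that are orthogonal to $f$.}
Let $v_1,v_2,\dots$ and $B_1,B_2,\dots$ be as in Eq.~(\ref{eq:iid}). For
$x\in I$, define
\begin{equation}
 y_0(x)=g_R(x),\qquad y_i(x)=\frac1{h_{B_i}(x)-y_{i-1}(x)},
 \label{eq:walk}
\end{equation}
as long as $B_1,\dots,B_i$ do not block $x$. Thus $y_i=g_{T_{v_i}}$. Suppose
that $B_j$ is the first tree that blocks $x$, and that
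$y_{j-1}(x)\ne\infty$. We claim that every eigenvector $\psi$ of $A$ with
eigenvalue $x$ is orthogonal to $f$.

Lemma~\ref{lem:edge} gives $\psi(v_j)=0$, and then $\psi(v_{j-1})=0$. For
$1\le i<j$, the same lemma turns the eigenvalue equation at $v_i$ into
\[
 h_{B_i}(x)\,\psi(v_i)=\psi(v_{i-1})+\psi(v_{i+1}).
\]
Hence $\psi(v_0)=\psi(v_1)=0$. By Eq.~(\ref{eq:phi}), $\psi$ is orthogonal
to $\varphi$, and also to $\varphi'$ if $x\ne\lambda'$. Suppose now that
$x=\lambda'$. This is not a pole of $U$, so $\psi(r(U))=0$. The eigenvalue
equation at $v_0$ then gives $\psi(r(T))=0$. The restriction of $\psi$ to
$T$ lies in the $\lambda'$-eigenspace of $T$, so
$\langle\psi,\varphi'\rangle$ is a multiple of $\psi(r(T))$ and vanishes.
This proves the claim.

\paragraph{Probability of an exception.}
Let the $B_i$ be independent with law $p$. Let $E_j$ be the event that, for
some $x\in I$, the first tree blocking $x$ is $B_j$ and $y_{j-1}(x)=\infty$.
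A given tree $B$ blocks at most $|B|$ points. For each of them,
Lemma~\ref{lem:walk} in Appendix~\ref{app:walk} bounds the probability that
$y_{j-1}(x)$ is defined and infinite by $\kappa^{j-2}$. Here $\kappa<1$
depends only on $\lambda$. Let $\mathcal B(\eps_0)$ be the set of trees that
block some $x$ with $0<|x-\lambda|<2\eps_0$. Conditioning on $B_j$, we find
\[
 \sum_{j\ge1}\Pr(E_j)
 \le\sum_{B\in\mathcal B(\eps_0)}p(B)\sum_{j\ge1}\min(1,|B|\kappa^{j-2})
 \le C\sum_{B\in\mathcal B(\eps_0)}p(B)\,(1+\ln|B|),
\]
with $C$ depending only on $\kappa$. The sum of $p(B)(1+\ln|B|)$ over all
trees is finite, and each tree leaves $\mathcal B(\eps_0)$ when $\eps_0$ is
small enough. We can therefore choose $\eps_0$ so that
$\sum_j\Pr(E_j)\le1/4$, whatever $T$ may be.

\paragraph{Counting eigenvalues.}
Let $F$ be a finite subset of $\cL\cap I$. Each peak is blocked by some tree
of positive weight. So there is an integer $J$ such that, with probability
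at least $3/4$, every $x\in F$ is blocked by one of $B_1,\dots,B_J$. Call a
node $v_0$ of the random tree {\em good} if $T_{v_0}\simeq R$, if every
$x\in F$ is blocked in this way, and if none of $E_1,\dots,E_J$ occurs. By
Eq.~(\ref{eq:iid}), the limiting mean fraction of good nodes is at least
$p(R)/2$.

At a good node the claim gives $P_Ff=0$, so Eq.~(\ref{eq:test}) holds with
$I\setminus F$ in place of $I$. The vectors $f$ at different good nodes have
disjoint supports. The number $\tr P_{I\setminus F}$ of eigenvalues in
$I\setminus F$ is thus at least $c_0$ times the number of good nodes.
Letting $n\to\infty$, we obtain
\[
 \rho(I\setminus F)\ge c_0\,p(R)/2 .
\]
The right side does not depend on $F$. Letting $F$ increase to $\cL\cap I$
proves Proposition~\ref{prop:mass}. \qed

\subsection{The lower bounds}

Let $a>1/\Gamma(\lambda)$ and choose $\gamma$ with
$1/a<\gamma<\Gamma(\lambda)$. Proposition~\ref{prop:trees} gives a tree $T$
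with a pole in $I_{\eps/2}$ and with $p(T)\ge(\eps/2)^{1/\gamma}$. By
Proposition~\ref{prop:mass},
\[
 \rho_c(I_\eps)\ge c\,(\eps/2)^{1/\gamma}\ge\eps^a
\]
for small $\eps$. This is the lower bound of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:finite}, take $\eps=n^{-\gamma}$ and apply
Proposition~\ref{prop:trees} to $I_{\eps/2}$ with a rate
$\gamma'\in(\gamma,\Gamma(\lambda))$. The corresponding tree $R$ has
$O(\ln n)$ nodes, and $np(R)\to\infty$. By Eq.~(\ref{eq:count}) and
Chebyshev's inequality, $X_R>0$ with probability tending to $1$. By
Eq.~(\ref{eq:test}), one fringe copy of $R$ forces an eigenvalue in
$I_\eps$. \qed

\section{Depth of the holes}
\label{sec:up}

\subsection{The upper bound}

Let $\lambda$ be any peak, possibly zero. As $\rho$ is symmetric, it is
enough to treat the interval $(\lambda,\lambda+\eps)$. Fix a rooted tree $U$
with pole $\lambda$, and an eigenvector $\varphi$ of $U$ for $\lambda$ with
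$\varphi(r(U))=1$. We shall see that the copies of $U$ cut the tree into
small pieces, as far as energies near $\lambda$ are concerned.

\paragraph{Clusters.}
Call a node {\em screened} if the fringe subtree at one of its children is a
copy of $U$. Let $z(T)=0$ if the root of $T$ is screened, and
$z(T)=1+\sum_iz(T_i)$ otherwise. So $z(T)$ is the size of the cluster of
unscreened nodes containing the root.

Under the law $p$, the size $z$ has an exponential tail. Put $q=p(U)$. Let
$z_k$ count the nodes of the cluster at depth less than $k$, and let
$G_k=\sum_Tp(T)\,\tau^{z_k(T)}$ with $\tau>1$. The Poisson description of
$p$ gives
\[
 G_0=1,\qquad G_{k+1}\le1-e^{-q}+\tau\,e^{-q}\,e^{G_k-1}.
\]
Choose $\beta>0$ with $e^{-q}(e^\beta-1)<\beta$, and then $\tau>1$ with
$e^{-q}(\tau e^\beta-1)\le\beta$. By induction $G_k\le1+\beta$ for all $k$,
and so $\sum_Tp(T)\tau^{z(T)}<\infty$.

Fix an integer $s>|U|$. Delete from the random tree every node $v$ that has
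$z(T_v)\ge s$ or at least $s$ children. The limiting mean fraction of
deleted nodes is at most $Ce^{-cs}$, with $c,C>0$ independent of $s$. No
node of a fringe copy of $U$ is deleted. Let $\mathcal F$ be the remaining
forest and $\mathcal S$ its set of screened nodes. The degrees in
$\mathcal F$ are at most $s$, and every component of
$\mathcal F\setminus\mathcal S$ has fewer than $s$ nodes.

\paragraph{A gap in the spectrum of $\mathcal F$.}
Let $\eta\in(0,1]$ be such that no tree on fewer than $s$ nodes has an
eigenvalue in $(\lambda,\lambda+\eta)$. Put
\[
 \Lambda=s+|\lambda|,\qquad t=\frac{\eta}{3\Lambda^2},\qquad
 \eps_s=\frac t{1+\|\varphi\|^2}.
\]
We show that $\mathcal F$ has no eigenvalue in $(\lambda,\lambda+\eps_s)$.

Let $\mathcal V$ be the span of the eigenvectors of
$\mathcal F\setminus\mathcal S$ with eigenvalue greater than $\lambda$. By
interlacing, $\mathcal F$ has at most $\dim\mathcal V+|\mathcal S|$
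eigenvalues greater than $\lambda$.

For each $v\in\mathcal S$, choose a copy of $U$ attached below $v$, and let
$\varphi_v$ be the vector $\varphi$ on this copy. These copies are distinct
components of $\mathcal F\setminus\mathcal S$. The vectors $\varphi_v$ are
therefore orthogonal to each other and to $\mathcal V$. If $A$ is the
adjacency matrix of $\mathcal F$, then $(A-\lambda)\varphi_v=e_v$ and
$\|A-\lambda\|\le\Lambda$. For $f\in\mathcal V$ and
$\alpha=\sum_{v\in\mathcal S}\alpha_ve_v$, consider
\[
 \psi=f+\sum_{v\in\mathcal S}\alpha_v\varphi_v+t\alpha .
\]
These vectors form a space of dimension $\dim\mathcal V+|\mathcal S|$, and
\begin{align*}
 \langle\psi,(A-\lambda)\psi\rangle
 &=\langle f,(A-\lambda)f\rangle+2t\|\alpha\|^2
   +2t\langle f,(A-\lambda)\alpha\rangle
   +t^2\langle\alpha,(A-\lambda)\alpha\rangle\\
 &\ge\eta\|f\|^2+2t\|\alpha\|^2-2t\Lambda\|f\|\,\|\alpha\|
   -t^2\Lambda\|\alpha\|^2\\
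 &\ge\frac\eta2\|f\|^2
   +\Big(2t-\frac{2t^2\Lambda^2}\eta-t^2\Lambda\Big)\|\alpha\|^2\\
 &\ge t\,(\|f\|^2+\|\alpha\|^2)\ \ge\ \eps_s\|\psi\|^2 .
\end{align*}
By the min-max principle, $\mathcal F$ has at least
$\dim\mathcal V+|\mathcal S|$ eigenvalues not less than $\lambda+\eps_s$.
None is left for the interval $(\lambda,\lambda+\eps_s)$.

Deleting a node changes the number of eigenvalues in an interval by at most
one. Hence
\[
 \rho\big((\lambda,\lambda+\eps_s)\big)\le Ce^{-cs}.
\]
By Lemma~\ref{lem:sep}(a) in Appendix~\ref{app:sep}, we may take
$\eta=e^{-C's}$, so that $\eps_s\ge e^{-C''s}$. Choosing $s$ proportional to
$\ln(1/\eps)$ gives the upper bound of Theorem~\ref{thm:main}. For
$\lambda=0$, Lemma~\ref{lem:sep}(b) allows $\eta=1/s$. Then $\eps_s$ is of
order $s^{-3}$, which gives Eq.~(\ref{eq:zero}). \qed

\subsection{The peaks $\sqrt k$}

For the eigenvalues of stars, the resonant trees of Sect.~\ref{sec:low} are
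nearly the best possible. Let $k\ge1$ be an integer, and put
$\Gamma_k=\frac12\ln k+\frac1{3k}$. By Lemma~\ref{lem:sep}(c), any tree $T$
with an eigenvalue at a small distance $\delta>0$ from $\sqrt k$ satisfies
\[
 p(T)\le e^{-|T|}\le C\,\delta^{1/\Gamma_k},
\]
where $C$ depends only on $k$. Comparison with Proposition~\ref{prop:trees}
shows that $\Gamma(\sqrt k)\le\Gamma_k$. Together with the choice
$B=\bullet$, this yields
\[
 \Gamma(\sqrt k)=\tfrac12\ln k+O(1/k).
\]

We have $\Gamma(\sqrt k)>1$ for $k\ge10$, whereas $\Gamma_k<1$ for $k\le6$.
At $\pm1$, $\pm\sqrt2$, $\pm\sqrt3$ and $\pm2$, the weight of any single
resonant tree is therefore $o(\delta)$. This is consistent with the holes
seen at the tallest peaks in [Golinelli, 2003]. It does not prove that they
are holes, since many different trees could contribute together.

\section{Conclusion}

We have studied the continuous component $\rho_c$ of the spectral density of
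large random trees in the neighborhood of the delta peaks. The results are
the following.
\begin{itemize}
\item On each side of each non-zero peak, the weight of $\rho_c$ within
distance $\eps$ lies between two powers of $\eps$. Only at zero does it
vanish faster than every power.
\item The conjecture that $\rho_c$ vanishes at all peaks is false. Its mean
density diverges at every peak beyond $e+1/e$, and at every peak in a dense
open set. A single tree satisfying Eq.~(\ref{eq:crit}) certifies this
divergence.
\item The exponents of these divergences come arbitrarily close to zero in
every interval, so that $\rho_c$ is nowhere H\"older continuous.
\item At a peak with $\Gamma(\lambda)>1$, a random tree on $n$ nodes has,
with high probability, other eigenvalues at a distance much smaller than
$1/n$.
\end{itemize}

We have not determined the exact exponent at a non-zero peak, nor shown that
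it exists. It would also be interesting to prove that the holes observed at
$\pm1$ and $\pm\sqrt2$ persist at all scales.

\appendix

\section{Four points on a line}
\label{app:four}

\begin{lemma}\label{lem:four}
Let $K$ be a totally real number field, let $\Delta\in K$ be totally
positive, and let $\cN$ be the group of non-zero numbers
$\alpha^2-\Delta\beta^2$ with $\alpha,\beta\in K$. There are distinct
$t_1,\dots,t_4\in K$, with $t_i^2\ne\Delta$, such that the products
$D_i=\prod_{j\ne i}(t_i-t_j)$ lie in a single coset of $\cN$.
\end{lemma}

We use the following form of the Hasse--Minkowski theorem [Lam, 2005,
ch.~VI]. A non-degenerate quadratic form in at least five variables over a
number field has a non-trivial zero if it is indefinite in every real
embedding. This applies to
\[
 (\alpha_1^2-\Delta\beta_1^2)+(\alpha_2^2-\Delta\beta_2^2)+\alpha_3^2 .
\]
This quadric is irreducible and has a smooth $K$-point, so its $K$-points
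are Zariski dense in it. We can thus choose a zero at which none of the
three terms vanishes. We obtain $\nu_1,\nu_2,\nu_3\in\cN$ with
$\nu_1+\nu_2+\nu_3=0$.

For four distinct points, the products
\[
 Q_1=(t_1-t_2)(t_3-t_4),\quad Q_2=(t_1-t_3)(t_4-t_2),\quad
 Q_3=(t_1-t_4)(t_2-t_3)
\]
have sum zero. The quotient $Q_1/Q_2$ is a cross-ratio up to sign, and it
can take any value other than $0$ and $-1$. Choose the points so that
$Q_1/Q_2=\nu_1/\nu_2$. By applying a M\"obius map over $K$, we may assume
that they avoid $\infty$ and $\pm\sqrt\Delta$. Then $(Q_1,Q_2,Q_3)$ is
proportional to $(\nu_1,\nu_2,\nu_3)$, so each product $Q_iQ_j$ lies in
$\cN$. The lemma follows from the identities
\begin{align*}
 D_1D_2&=(t_1-t_2)^2\,Q_2Q_3,\\
 D_1D_3&=(t_1-t_3)^2\,Q_1Q_3,\\
 D_1D_4&=(t_1-t_4)^2\,Q_1Q_2 .
\end{align*}

\section{A random continued fraction}
\label{app:walk}

\begin{lemma}\label{lem:walk}
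For every $X>0$ there is $\kappa\in(0,1)$ with the following property. Let
$0<|x|\le X$, let $y_0,y\in\R\cup\{\infty\}$, and let
$y_i=1/(h_{B_i}(x)-y_{i-1})$, where the $B_i$ are independent with law $p$.
For every $j\ge0$, the probability that none of $B_1,\dots,B_j$ blocks $x$
and that $y_j=y$ is at most $\kappa^{j-1}$.
\end{lemma}

The proof is an elementary spectral gap estimate in the spirit of [Kesten,
1959]. A M\"obius map permutes the points of $\R\cup\{\infty\}$. It
therefore acts unitarily on $\ell^2(\R\cup\{\infty\})$, taken with the
counting measure. Let $\iota$ be the operator of $y\mapsto-1/y$, and
$\tau_u$ that of $y\mapsto y+u$. The probability in question is a matrix
element of $\mathcal P^j$, where
\[
 \mathcal P=\sum_{B\text{ not blocking }x}p(B)\;\iota\,\tau_{-h_B(x)} .
\]

Fix an integer $m>2X$, and consider the nine stars with $im$ leaves, for
$0\le i\le8$. They have $h(x)=x-im/x$. Let $q/9$ be the least of their
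weights. Then
\[
 \mathcal P=q\,\iota D+\mathcal Q,\qquad
 D=\frac19\sum_{i=0}^8\tau_{-x+im/x},\qquad \|\mathcal Q\|\le1-q .
\]
Let $\Pi$ be the multiplication by the indicator function of $[-1,1]$. Since
$|m/x|>2$, the nine translates of this interval are disjoint. So
$\|D\Pi\|\le1/3$ and, by taking adjoints, $\|\Pi D\|\le1/3$. The map
$y\mapsto-1/y$ sends the complement of $[-1,1]$ into $[-1,1]$. Hence
\[
 \|D\iota D\|\le\|D\iota\,\Pi D\|+\|D\Pi\,\iota(1-\Pi)D\|\le\frac23 .
\]
It follows that $\|\mathcal P^2\|\le1-q^2/3$. As $\|\mathcal P\|\le1$, the
lemma holds with $\kappa=(1-q^2/3)^{1/2}$.

\section{Separation of eigenvalues}
\label{app:sep}

\begin{lemma}\label{lem:sep}
Let $x$ be an eigenvalue of a tree on $m$ nodes.
\begin{enumerate}
\item[(a)] If $\lambda$ is a peak and $x\ne\lambda$, then
$|x-\lambda|\ge e^{-Cm}$, where $C$ depends only on $\lambda$.
\item[(b)] If $x\ne0$, then $|x|\ge1/m$.
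\item[(c)] If $k\ge1$ is an integer, $x>0$ and $x^2\ne k$, then
$|k-x^2|\ge k^{-m/2}e^{-m/(3k)}$.
\end{enumerate}
\end{lemma}

Parts (a) and (c) are inequalities of Liouville type. Part (b) is related to
a bound of [Godsil, 1985] for trees with a perfect matching. Let
$x_1,\dots,x_m$ be the eigenvalues, so that $\sum_ix_i^2=2(m-1)$.

(a) Let $\lambda$ have degree $D$, and let $H\ge1$ bound the moduli of its
conjugates. The case where $x$ is one of these finitely many conjugates is
clear. Otherwise, remove from the characteristic polynomial all factors
equal to the minimal polynomial of $\lambda$. This leaves a monic integer
polynomial $Q$ with $Q(x)=0$ and $Q(\lambda)\ne0$. The norm of $Q(\lambda)$
is a non-zero integer, and the mean of the $|x_i|$ is less than $2$. So
\[
 1\le|x-\lambda|\prod_i(H+|x_i|)^D\le|x-\lambda|\,(H+2)^{Dm}.
\]

(b) The characteristic polynomial of a tree is $\sum_j(-1)^jm_jX^{m-2j}$,
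where $m_j$ is the number of matchings with $j$ edges. If $\nu$ is the
maximal size of a matching, it follows that
\[
 \sum_{x_i>0}x_i^{-2}=\frac{m_{\nu-1}}{m_\nu}.
\]
Every matching with $\nu-1$ edges has an augmenting path. It can be
recovered from the augmented matching and the two ends of that path, since a
path in a tree is determined by its ends. Hence $m_{\nu-1}\le m^2m_\nu$,
which proves (b).

(c) The polynomial $\prod_{x_i>0}(X-x_i^2)$ has integer coefficients and
degree at most $m/2$, and the sum of its roots is $m-1$. Remove its factors
$X-k$ and evaluate it at $X=k$. The result is a non-zero integer. For all
$u\ge0$ we have $|k-u|\le k\,e^{u/(3k)}$, and this bound is at least $1$.
Applying it to all the factors other than $k-x^2$ gives
$1\le|k-x^2|\,k^{m/2}e^{m/(3k)}$.

\section*{References}

\begin{itemize}
\item M. Ab\'ert, A. Thom and B. Vir\'ag, 2013, {\em Benjamini--Schramm
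convergence and pointwise convergence of the spectral measure}, preprint.

\item D. Aldous, 1991, {\em Asymptotic fringe distributions for general
families of random trees}, Ann. Appl. Probab. {\bf 1}, 228--266.

\item S. Bhamidi, S.N. Evans and A. Sen, 2012, {\em Spectra of large random
trees}, J. Theoret. Probab. {\bf 25}, 613--654, arXiv:0903.3589.

\item C. Bordenave, 2026, {\em Logarithmic regularity of spectral measures
on infinite graphs}, arXiv:2606.03006.

\item C. Bordenave, A. Sen and B. Vir\'ag, 2017, {\em Mean quantum
percolation}, J. Eur. Math. Soc. {\bf 19}, 3679--3707.

\item R. Carmona, A. Klein and F. Martinelli, 1987, {\em Anderson
localization for Bernoulli and other singular potentials}, Commun. Math.
Phys. {\bf 108}, 41--66.

\item S. Coste and J. Salez, 2021, {\em Emergence of extended states at zero
in the spectrum of sparse random graphs}, Ann. Probab. {\bf 49},
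arXiv:1809.07587.

\item C.D. Godsil, 1985, {\em Inverses of trees}, Combinatorica {\bf 5},
33--39.

\item O. Golinelli, 2003, {\em Statistics of delta peaks in the spectral
density of large random trees}, arXiv:cond-mat/0301437.

\item B.I. Halperin, 1967, {\em Properties of a particle in a
one-dimensional random potential}, Adv. Chem. Phys. {\bf 13}, 123--177.

\item H. Kesten, 1959, {\em Symmetric random walks on groups}, Trans. Amer.
Math. Soc. {\bf 92}, 336--354.

\item S. Kirkpatrick and T.P. Eggarter, 1972, {\em Localized states of a
binary alloy}, Phys. Rev. B {\bf 6}, 3598--3609.

\item T.Y. Lam, 2005, {\em Introduction to quadratic forms over fields},
Amer. Math. Soc., Providence.

\item J. Salez, 2015, {\em Every totally real algebraic integer is a tree
eigenvalue}, J. Combin. Theory B {\bf 111}, 249--256, arXiv:1302.4423.

\item J. Salez, 2020, {\em Spectral atoms of unimodular random trees},
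J. Eur. Math. Soc. {\bf 22}, 345--363, arXiv:1609.09374.

\item B. Simon and M. Taylor, 1985, {\em Harmonic analysis on $SL(2,\R)$ and
smoothness of the density of states in the one-dimensional Anderson model},
Commun. Math. Phys. {\bf 101}, 1--19.

\item I. Veseli\'c, 2005, {\em Spectral analysis of percolation
Hamiltonians}, Math. Ann. {\bf 331}, 841--865, arXiv:math-ph/0405006.
\end{itemize}

\end{document}
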